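# Optimal stability and periodicity for topological chiral homology

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kupers and Miller proved that the topological chiral homology of an open manifold, with coefficients in a partial framed $E_n$-algebra with charges $1,\dots,c$, is homologically stable in degrees below $\lfloor k/2c\rfloor$. We find the exact range, which is $i\le k/c$ for $c\ge2$. We then extend the theorem to closed manifolds. In the same range, homology with coefficients in $\mathbb Z/m$ is periodic in $k$, with an explicit period depending only on $m$ and $c$. For algebras of finite type, the rational Betti numbers are eventually constant.

## 1. Results

Manifolds are smooth, of dimension $n\ge 2$, and need not be orientable. *Open* means the interior of a manifold with non-empty boundary.

Let $P=\bigsqcup_{1\le j\le c}P_j$ be a partial framed $E_n$-algebra with $\pi_0P=\{1,\dots,c\}$, in the sense of [KM1]. Thus each $P_j$ is path connected, and an operation is defined exactly when the total charge is at most $c$. The case $c=\infty$ is that of an actual algebra. Write $\int_M^kP$ for the charge $k$ part of topological chiral homology. For open $M$, let $t:\int_M^kP\to\int_M^{k+1}P$ be the stabilization map.

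### Previous results

**Open manifolds.** For $c<\infty$, [KM1, Theorem 1.1] says that $t$ is an isomorphism on $H_i$ for $i<\lfloor k/2c\rfloor$ and onto for $i=\lfloor k/2c\rfloor$. For non-orientable surfaces the bound there is $\lfloor k/4c\rfloor$. The authors note that the slope cannot exceed $1/c$ and leave the optimal slope open.

In [KM2] they use $E_n$-cells to prove a local-to-global principle, with explicit ranges, for *oriented* open manifolds. They improve the range for bounded symmetric powers, and ask whether the hypothesis that excludes unoriented manifolds can be removed. Cellular methods are developed further in [GKR].

**Closed manifolds.** Here there is no map $t$, and integral stability is false. To my knowledge, different charges have been compared only in special cases.

- Rational stability holds for bounded symmetric powers [KM1] and for symmetric complements [KMT].
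- Periodicity with finite coefficients holds for configuration spaces [N, CP, KM3]. Stabilization maps for these are constructed in [KM3, H].
- Further periodicity theorems [NS, P, G] use FI-modules. They rely on maps that forget particles, which a general $P$ does not have.

### New results

Put
$$g_a(N)=\gcd\left(\tbinom N1,\dots,\tbinom Na\right).$$

**Theorem 1.** *Let $c<\infty$, let $M$ be connected, and let $i\le k/\max(c,2)$.*

(a) *If $M$ is open, then $t_*:H_i(\int_M^kP;\mathbb Z)\to H_i(\int_M^{k+1}P;\mathbb Z)$ is an isomorphism.*

(b) *For each $c\ge2$ there is a $P$ such that, for every connected open $M$ and every $k$, the map $t_*$ is not onto in degree $\lfloor k/c\rfloor+1$. So the range in (a) is exactly optimal.*

(c) *Let $M$ be closed and $m\mid g_c(N)$. There is a map*
$$\theta:H_*\Big(\int_M^kP;\mathbb Z/m\Big)\to H_*\Big(\int_M^{k+N}P;\mathbb Z/m\Big),$$
*defined in all degrees, which is an isomorphism in degree $i$.*

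(d) *Let $M$ be closed and let every $H_q(P_j;\mathbb Z)$ be finitely generated. Then $\dim H_i(\int_M^kP;\mathbb Q)$ is eventually constant in $k$. Its eventual value is its minimum over $k\ge i\max(c,2)$.*

Since $j\binom Nj=N\binom{N-1}{j-1}$, we have
$$N\ \text{ divides }\ \operatorname{lcm}(1,\dots,a)\,g_a(N).\tag{1}$$
So in (c) one may take $N=m\prod_{p\mid m}p^{\lfloor\log_pc\rfloor}$. In particular, **the least power of $p$ greater than $c$ is a period of the mod $p$ homology**, whatever $i$, $M$ and $P$ are.

The main new results are (c) and (d). For oriented open manifolds, the slope in (a) is what the cellular methods of [KM2, GKR] lead one to expect. Parts (a) and (b) determine the range exactly, including injectivity in the top degree, and need no orientation.

We prove a more general theorem. The *type* of a configuration is the multiset of its charges that are at least $2$. A set $\Lambda$ of types is *admissible* if it is preserved by splitting a particle into several particles of the same total charge. Let $X_k^\Lambda(M)$ be the space of configurations of total charge $k$ with type in $\Lambda$; see §2. If $\Lambda$ consists of all types, then $X_k^\Lambda(M)\simeq\int_M^kP$.

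A *range function* is an unbounded, non-decreasing, subadditive function $\rho:\mathbb N_0\to\mathbb R$ with $\rho(0)=0$ and $\rho(1)\le\frac12$. Call $P$ *$\rho$-stable* if multiplication by a point of $P_1$ induces an isomorphism $H_i(P_{j-1};\mathbb Z)\to H_i(P_j;\mathbb Z)$ whenever $2\le j\le c$ and $i<\rho(j)$.

**Theorem 2.** *Let $c\le\infty$. Suppose that $P$ is $\rho$-stable, $\Lambda$ is admissible, $M$ is connected, and $i<\rho(k+1)$.*

(a) *If $M$ is open, then $t_*:H_i(X_k^\Lambda(M);\mathbb Z)\to H_i(X_{k+1}^\Lambda(M);\mathbb Z)$ is an isomorphism.*

(b) *Let $M$ be closed. Let $1\le a\le c$ be an integer with $a=c$ or $\rho(a+1)\ge i$. If $m\mid g_a(N)$, then*
$$H_i(X_k^\Lambda(M);\mathbb Z/m)\cong H_i(X_{k+N}^\Lambda(M);\mathbb Z/m).$$
*For $a=c$ the isomorphism is given by a map $\theta$ defined in all degrees.*

(c) *Let $M$ be closed and let every $H_q(P_j;\mathbb Z)$ be finitely generated. Then $\dim H_i(X_k^\Lambda(M);\mathbb Q)$ is eventually equal to its minimum over $\{k:i<\rho(k+1)\}$.*

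**Corollary 3 (local-to-global principle).** *Let $c=\infty$, and suppose that the spaces $P_j$ are homologically stable. Let $M$ be connected. If $M$ is open, the spaces $\int_M^kP$ are homologically stable. If $M$ is closed, each $H_i(\int_M^kP;\mathbb Z/m)$ is eventually periodic. If moreover every $H_q(P_j;\mathbb Z)$ is finitely generated, each rational Betti number is eventually constant.*

For algebras in spaces with no charge zero part, this removes the orientation hypothesis of [KM2] and adds closed manifolds.

For a partition $\lambda$, let $W_\lambda(M)\subset\operatorname{Sym}_{|\lambda|}(M)$ be the complement of the closure of the stratum $\lambda$.

**Corollary 4 (symmetric complements).** *Let $\nu$ be a non-empty partition with all parts at least $2$. Let $M$ be connected and $i\le(j+|\nu|)/2$. If $M$ is open, then $W_{1^j\nu}(M)\to W_{1^{j+1}\nu}(M)$ is an isomorphism on $H_i(-;\mathbb Z)$. If $M$ is closed and $m\mid g_{|\nu|-1}(N)$, then*
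$$H_i(W_{1^j\nu}(M);\mathbb Z/m)\cong H_i(W_{1^{j+N}\nu}(M);\mathbb Z/m).$$

Integral stability was known for surfaces [KMT], and for $\nu$ with equal parts in a smaller range [KM1].

## 2. Preliminaries

We work with compactly generated spaces and use Salvatore's model [S], as in [KM1]. Let $X_k(M)\subset\int_M^kP$ be the subspace where each macroscopic location has charge at most $c$. This inclusion is a homotopy equivalence [KM1, §2.3]. A *particle* means an occupied macroscopic location. Recording particles and their charges gives a continuous map
$$L:X_k(M)\to\operatorname{Sym}_k(M).$$
Put $X_0=*$, and $X_k=\emptyset$ for $k<0$. The proof of Theorem 2 uses only the following properties of the model.

**(P1)** For disjoint open sets $U_1,\dots,U_s\subset M$, superposition identifies $\prod X_{k_l}(U_l)$ with the open subspace of $X_{\sum k_l}(M)$ having charge $k_l$ in $U_l$.

**(P2)** Open embeddings induce maps compatible with $L$ and with superposition. Smooth families of embeddings induce continuous families of maps.

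**(P3)** The map $X_1(M)\to M$ is a bundle with fibre $P_1$. For $1\le j\le c$, contraction to the origin gives $X_j(\mathbb R^n)\simeq P_j$, and $t$ corresponds to multiplication by a point of $P_1$.

For admissible $\Lambda$, the subspace $X_k^\Lambda(M)\subset X_k(M)$ is open. Write $X_k^\circ(M)$ for the subspace where all charges are $1$. It is the configuration space with labels in the bundle $X_1(M)$.

For open $M$, let $M^+$ be obtained by attaching an external open collar. The inclusion $M\subset M^+$ is isotopic to a diffeomorphism. We take $t:X_{k-1}(M)\to X_k(M^+)$ to add a fixed particle of charge $1$ in the interior of the collar.

We use two published results.

**Configuration spaces** ([Kr, Theorem D and the remark following it], extending work of McDuff and Segal). For a connected open manifold of dimension at least $2$, and labels in a fibration with path-connected fibres, stabilization from $r-1$ to $r$ points is an isomorphism on integral $H_i$ for $i<r/2$.

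**Open covers** ([L, Theorem A.3.1]). Let $V\mapsto T_V$ be an order-preserving map from a poset to the open subsets of a space $T$. If the poset $\{V:x\in T_V\}$ is weakly contractible for each $x\in T$, then $\operatorname{hocolim}T_V\to T$ is a weak equivalence.

Call a chain complex *$u$-connective* if its homology vanishes in degrees below the real number $u$. Call a chain map $A\to B$ *$u$-good* if $B$ is $u$-connective and the map is onto on $H_{\lceil u\rceil}$. All our integral complexes are free and bounded below. The Künneth theorem and the long exact sequence of a cone give the following.

- A $u$-good map is $v$-good for $v\le u$.
- The tensor product of a $u$-good map and a $v$-good map is $(u+v)$-good.
- A map $f:A'\to A$ is an isomorphism on $H_i$ for all $i<u$ if and only if $A\to\operatorname{Cone}(f)$ is $u$-good.

Finally, for $1\le j\le c$, put
$$Q_j=C_*\big(X_j(\mathbb R^n),X_j'(\mathbb R^n)\big),$$
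where $X_j'$ is the open subspace of configurations with at least two particles.

## 3. Open manifolds

We filter by the number of particles, an idea that goes back to Arnol'd and Segal and is used in [KMT]. The complexes $Q_j$ play the role of the $E_n$-cells of [KM2, GKR]. Compare also the filtrations in [AF].

The *excess* of a configuration is its total charge minus its number of particles. Let $T^e\subset X_k^\Lambda(M)$ be the open subspace of excess at most $e$. Then $T^e\setminus T^{e-1}=L^{-1}(S^e)$, where $S^e\subset\operatorname{Sym}_k(M)$ is the topological disjoint union of the strata $S_\mu$ of excess $e$ and type $\mu\in\Lambda$. Each $S_\mu$ is a configuration space of points coloured by their charges. For open $W\subset S^e$, put
$$h(W)=C_*(T^{e-1}\cup L^{-1}W,\ T^{e-1}).$$
By Mayer–Vietoris, $C_*(T^e,T^{e-1})\simeq\bigoplus_\mu h(S_\mu)$. These definitions and the next lemma apply to any $M$.

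**Lemma 5.**

(i) *Let $f:W\to B$ be continuous, and let $\mathcal B$ be a basis of non-empty open sets of $B$. Then $\operatorname{hocolim}_{V\in\mathcal B}h(f^{-1}V)\to h(W)$ is a quasi-isomorphism.*

(ii) *There is a spectral sequence $H_p(W;\mathcal H_q)\Rightarrow H_{p+q}h(W)$, natural in $W$. Here $\mathcal H_q$ is a local system whose stalk at a configuration with charges $j_1,\dots,j_s$ is $H_q(Q_{j_1}\otimes\dots\otimes Q_{j_s})$.*

(iii) *If an inclusion $W\subset W'$ is a homotopy equivalence, then $h(W)\to h(W')$ is a quasi-isomorphism.*

*Proof.* (i) Apply the open cover theorem to the sets $T^{e-1}\cup L^{-1}f^{-1}V$ for $V\in\mathcal B\cup\{\emptyset\}$. The poset belonging to a point of $T^{e-1}$ has a least element. The poset belonging to a point of $L^{-1}W$ is cofiltered. Now pass to chains relative to $T^{e-1}$. The least element can be omitted from the homotopy colimit because $h(\emptyset)=0$.

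(ii) Take $f=\mathrm{id}$. Use the basis of sets $V=U_1\times\dots\times U_s\subset W$, where the $U_l\cong\mathbb R^n$ are disjoint and $U_l$ contains one particle, of charge $j_l$. By admissibility, $\prod X_{j_l}(U_l)$ is an open neighbourhood of $L^{-1}V$ in $T^{e-1}\cup L^{-1}V$. Excision and the Eilenberg–Zilber theorem give $h(V)\simeq\bigotimes Q_{j_l}$.

By (P2), inclusions between basis elements induce quasi-isomorphisms. So $H_qh$ is a local system on the nerve of the basis. By the open cover theorem, this nerve is naturally weakly equivalent to $W$. The spectral sequence is that of the homotopy colimit in (i).

(iii) This follows from (ii). ∎

Now let $M$ be connected and open, let $k\ge1$, and put
$$K=\operatorname{Cone}\big(t:C_*X_{k-1}^\Lambda(M)\to C_*X_k^\Lambda(M^+)\big).$$
The map $t$ preserves type and excess. So $K$ has a finite filtration $K^e$ with $K^e/K^{e-1}\simeq\bigoplus_\mu K_\mu$. Here $K_\mu$ is the cone of the map between the complexes $h(S_\mu)$ of the source and target. In the next lemma, $T^e$ refers to the target.

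**Lemma 6.** *Let $\mu=\{j_1,\dots,j_s\}$ have excess $e$. Suppose that each map $C_*X_{j_l}(\mathbb R^n)\to Q_{j_l}$ is $\rho(j_l)$-good. Then $K_\mu$ is $\rho(k)$-connective. For $d=\lceil\rho(k)\rceil$, the summand $H_d(K_\mu)$ lies in the image of $H_d(T^e)\to H_d(K^e/K^{e-1})$.*

*Proof.* Let $r=k-\sum j_l$ be the number of particles of charge $1$. Let $B(M)$ be the configuration space of $s$ points coloured by $\mu$. Forgetting the particles of charge $1$ defines bundles $b$ from the source and target strata to $B(M)$ and $B(M^+)$ respectively. By Lemma 5(iii), we may restrict the target stratum to $B(M)$.

The space $B(M)$ has a basis of sets $V=\prod U_l$, where the $U_l$ are the interiors of disjoint smooth closed discs. Let $\bar U$ be the union of these closed discs. By Lemma 5(i), $K_\mu$ is the homotopy colimit over $V$ of the cones of $t$ on $h(b^{-1}V)$.

The subspace of $b^{-1}V$ where the particles of charge $1$ avoid $\bar U$ includes by a homotopy equivalence, since it does so in each fibre over $V$. This holds in both source and target. By Lemma 5(iii) and excision, the cone belonging to $V$ is therefore quasi-isomorphic to
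$$Q_{j_1}\otimes\dots\otimes Q_{j_s}\otimes\operatorname{Cone}\big(C_*X^\circ_{r-1}(M\setminus\bar U)\to C_*X^\circ_r(M^+\setminus\bar U)\big).\tag{2}$$

Since $n\ge2$, the manifold $M\setminus\bar U$ is connected. By stability for configuration spaces, the map from $C_*X_r^\circ(M^+\setminus\bar U)$ to the last factor is $r/2$-good. This also holds for $r=0$, when the map is the identity of $\mathbb Z$. Subadditivity gives
$$\sum\rho(j_l)+r/2\ge\rho(k).$$
Hence the map to (2) from the chains on
$$\prod X_{j_l}(U_l)\times X_r^\circ(M^+\setminus\bar U)\ \subset\ T^e$$
is $\rho(k)$-good.

A homotopy colimit of $d$-connective complexes is $d$-connective, and its $H_d$ is generated by the images of $H_d$ of its terms. Both claims follow. ∎

**Lemma 7.** *If $P$ is $\rho$-stable, then $C_*X_j(\mathbb R^n)\to Q_j$ is $\rho(j)$-good for $2\le j\le c$.*

*Proof.* Use induction on $j$. Form $K$ with $M=\mathbb R^n$, $k=j$ and all types allowed. By hypothesis, $C_*X_j(\mathbb R^n)\to K$ is $\rho(j)$-good. The top layer $K/K^{j-2}$ is $Q_j$. The other layers involve only charges less than $j$, so $K^{j-2}$ is $\rho(j)$-connective by Lemma 6. Thus $K\to Q_j$ is onto on homology in degrees at most $\lceil\rho(j)\rceil$. The claim follows. ∎

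**Proof of Theorem 2(a).** By Lemma 7, Lemma 6 applies to every layer of $K$. So $K$ is $\rho(k)$-connective. Put $d=\lceil\rho(k)\rceil$. Lemma 6 and the exact sequences
$$H_d(K^{e-1})\to H_d(K^e)\to H_d(K^e/K^{e-1})$$
show by induction on $e$ that $H_d(T^e)\to H_d(K^e)$ is onto. Hence $C_*X_k^\Lambda(M^+)\to K$ is $\rho(k)$-good. Replacing $k$ by $k+1$ gives the statement. ∎

**Lemma 8.** *If $M$ is closed and every $H_q(P_j;\mathbb Z)$ is finitely generated, then every $H_q(X_k^\Lambda(M);\mathbb Z)$ is finitely generated.*

*Proof.* Coloured configuration spaces of $\mathbb R^n$ and of $M$ have the homotopy types of finite complexes. Suppose that $Q_1,\dots,Q_{j-1}$ have finitely generated homology in each degree. By the excess filtration and Lemma 5(ii), so does $X_j'(\mathbb R^n)$. By (P3), so does $Q_j$. Thus all $Q_j$ have this property, and the same filtration argument applies to $X_k^\Lambda(M)$. ∎

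## 4. A cohomology class on labelled configurations

On a closed manifold we will insert $N$ new particles into a small disc that contains at most $a$ old ones. The following class allows us to do this homologically while avoiding the old particles.

Let $\mathcal W$ be the space of unordered configurations of $N$ distinct points in $\mathbb R^2$, each with a label in $[0,\infty)$. Let $\mathcal W_a$ be the closed subspace where at most $a$ labels are non-zero. Then $\mathcal W_0$ is the ordinary configuration space, a connected oriented manifold of dimension $2N$.

**Proposition 9.** *If $m\mid g_a(N)$, there is a class $\tau\in H_c^{2N}(\mathcal W_a;\mathbb Z/m)$ whose restriction to $\mathcal W_0$ evaluates to $1$ on the fundamental class.*

Common divisors of binomial coefficients arise from the same cell structure in the equipartition problem [BZ].

*Proof.* We use labelled Fox–Neuwirth cells [FN]. Group the points into vertical columns, listed from left to right. List the points of each column from bottom to top, writing $\circ$ for a zero label and $\bullet$ for a positive label. Each such pattern determines an open cell.

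Orient a cell column by column. For each column take first $d\xi$, where $\xi$ is its abscissa. Then, for each of its points in order, take $d\eta$ for a point $\circ$ and $d\eta\wedge d\lambda$ for a point $\bullet$. Here $\eta$ is the height and $\lambda$ is the label.

The skeletal filtration computes $H_c^*(\mathcal W)$ by a cochain complex with these cells as basis. The coboundary $\delta e$ is the signed sum over all branches of cells of dimension $\dim e+1$ adjacent to $e$. A branch arises either by splitting one column in two or by making one zero label positive. We give it sign $+$ when its orientation is $dv\wedge\operatorname{or}(e)$, with $v$ an inward normal coordinate. Restriction to $\mathcal W_a$ deletes the cells with more than $a$ symbols $\bullet$.

Write cells as non-commutative products of their columns, and consider the columns
$$x_j=(\bullet^j\,\circ)\quad(j\ge0),\qquad y_j=(\bullet^j)\quad(j\ge1).$$
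They have dimensions $2j+2$ and $2j+1$. We claim that
$$\delta x_j=y_{j+1}+\sum_{l=1}^j\binom jl\,(x_{j-l}\,y_l-y_l\,x_{j-l}).\tag{3}$$
To check the signs, omit the $2$-forms of the existing points $\bullet$, which commute with everything. Then $\operatorname{or}(x_j)=d\xi\wedge d\eta$. There are three kinds of branch.

- The zero label becomes positive. This gives $y_{j+1}$, with orientation $d\xi\wedge d\eta\wedge d\lambda$. The sign is $+$.
- A set of $l$ points $\bullet$ moves right by $v$. This gives $x_{j-l}y_l$, with orientation $d\xi\wedge d\eta\wedge d(\xi+v)$. The sign is $+$.
- A set of $l$ points $\bullet$ moves left by $v$. This gives $y_lx_{j-l}$, with orientation $d(\xi-v)\wedge d\xi\wedge d\eta$. The sign is $-$.

This proves (3). Since each $x_j$ has even dimension, $\delta$ acts on products of the $x_j$ by the Leibniz rule without signs.

Define integral cochains, the non-commutative Bell polynomials, by
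$$u_0=1,\qquad u_{N+1}=\sum_{j=0}^N\binom Nj\,u_{N-j}\,x_j.$$
Then $u_N$ involves $N$ points and has degree $2N$. Its only term without a symbol $\bullet$ is $x_0^N$. Form the power series
$$\mathbf x=\sum_{j\ge0}x_j\frac{s^j}{j!},\qquad\mathbf y=\sum_{j\ge1}y_j\frac{s^j}{j!},\qquad\mathbf u=\sum_{j\ge0}u_j\frac{s^j}{j!}.$$
The recursion says $\mathbf u'=\mathbf u\mathbf x$, and (3) says $\delta\mathbf x=\mathbf y'+\mathbf x\mathbf y-\mathbf y\mathbf x$. Hence
$$(\delta\mathbf u-\mathbf u\mathbf y)'=(\delta\mathbf u)\mathbf x+\mathbf u\,\delta\mathbf x-\mathbf u\mathbf x\mathbf y-\mathbf u\mathbf y'=(\delta\mathbf u-\mathbf u\mathbf y)\,\mathbf x.$$
The series $\delta\mathbf u-\mathbf u\mathbf y$ has zero constant term, so it vanishes. The cochain groups are torsion free, so we obtain the integral identity
$$\delta u_N=\sum_{j=1}^N\binom Nj\,u_{N-j}\,y_j.$$
The terms with $j\le a$ vanish modulo $m$. The terms with $j>a$ vanish on $\mathcal W_a$. Thus $u_N$ is a cocycle on $\mathcal W_a$ modulo $m$. On $\mathcal W_0$ it restricts to $x_0^N$, the unique top cell, with its complex orientation. ∎

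## 5. Closed manifolds

We now prove Theorem 2(b). In this section chains have coefficients in $\mathbb Z/m$, where $m\mid g_a(N)$. Theorem 2(a) and the connectivity in Lemma 7 hold with these coefficients by the universal coefficient theorem.

Fix a chart $\mathbb R^n\subset M$. Let $D_r$ be the closed disc of radius $r$ about $0$, and let $B_r$ be its interior.

### 5.1. Filtering by the charge at a point

Let $F_j=F_j(k)\subset X_k^\Lambda(M)$ be the open subspace where the charge at $0$ is at most $j$. Put $F_{-1}=\emptyset$. For configuration spaces this filtration gives the cofibre sequence of [RW].

Put $\Lambda/j=\Lambda$ for $j\le1$, and $\Lambda/j=\{\mu:\mu\sqcup\{j\}\in\Lambda\}$ for $j\ge2$. These sets are admissible, possibly empty. Let $\dot X_j(B_r)\subset X_j(B_r)$ be the subspace where not all the charge is at $0$. For $0<r\le\epsilon\le1$, consider the pair
$$\Pi_j(k;r,\epsilon)=\big(X_j(B_r),\dot X_j(B_r)\big)\times X_{k-j}^{\Lambda/j}(M\setminus D_\epsilon).$$

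**Lemma 10.** *For $0\le j\le c$, superposition $\Pi_j(k;r,\epsilon)\to(F_j,F_{j-1})$ is a homology isomorphism. For $j\ge1$, the complex $C_*(X_j(B_r),\dot X_j(B_r))$ is quasi-isomorphic to the $n$-fold suspension $Q_j[n]$.*

*Proof.* Let $Z_\epsilon\subset F_j\setminus F_{j-1}$ consist of the configurations with no particle in $D_\epsilon\setminus\{0\}$. By admissibility, the total space of $\Pi_j$ is an open neighbourhood of $Z_\epsilon$ in $F_{j-1}\cup Z_\epsilon$. By excision, $\Pi_j$ has the homology of $(F_{j-1}\cup Z_\epsilon,F_{j-1})$. By (P2), decreasing $\epsilon$ induces isomorphisms on these groups. The open sets $F_{j-1}\cup Z_\epsilon$ exhaust $F_j$, which proves the first claim.

For the second claim, replace $B_r$ by $\mathbb R^n$. Translation gives $X_j(\mathbb R^n)\cong\mathbb R^n\times A$, where $A$ consists of the configurations with centre of charge $0$. Let $A'=A\cap X_j'$. Then
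$$(X_j,X_j')\cong\mathbb R^n\times(A,A'),\qquad(X_j,\dot X_j)\cong(\mathbb R^n,\mathbb R^n\setminus0)\times(A,A').$$
The claim follows. ∎

Let $E\subset F_a(k)$ be the open subspace where the total charge in $D_1$ is at most $a$.

**Lemma 11.** *For $j\le a$, the inclusion $E\cap F_j\to F_j$ is a weak equivalence.*

*Proof.* Define $E_\epsilon$ like $E$, using $D_\epsilon$ in place of $D_1$. As $\epsilon\to0$, the open sets $E_\epsilon\cap F_j$ exhaust $F_j$. Take a compactly supported outward radial vector field that equals $w\mapsto w$ on $D_1$. Its forward flow preserves each $E_\epsilon\cap F_j$, and at time $\log(1/\epsilon)$ carries it into $E\cap F_j$. So each inclusion $E\cap F_j\subset E_\epsilon\cap F_j$ is a homotopy equivalence. ∎

### 5.2. Construction of $\theta$

Let $O=B_1\setminus D_{1/2}$, and choose a flat open $2$-disc $\Delta\subset O$. Identify the space $C$ of unordered configurations of $N$ points in $\Delta$ with $\mathcal W_0$. Let
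$$Y=\{(x,z)\in E\times C:\ \text{no point of }z\text{ is a particle of }x\}.$$
This set is open. Choose a section of $X_1(M)$ over the chart. Using it to label the points of $z$, superposition defines a map
$$\mathrm{add}:Y\to F_a(k+N).$$
It is continuous by (P1), and it preserves the type and the charge at $0$.

For $z=\{z_1,\dots,z_N\}\in C$, let $\varepsilon(z)>0$ be one third of the least of the distances between distinct $z_l$ and the distances from the $z_l$ to $\mathbb R^n\setminus O$. For $x\in E$, give $z_l$ the label
$$\lambda_l(x,z)=\sum_{w\in L(x)\cap O}\max\Big(0,\ 1-\frac{|w-z_l|}{\varepsilon(z)}\Big),$$
where $w$ is counted with multiplicity. This is continuous. The balls of radius $\varepsilon(z)$ about the $z_l$ are disjoint and lie in $D_1$, so at most $a$ labels are non-zero. We obtain a map
$$\phi:E\times C\to\mathcal W_a.$$
If $(x,z)\notin Y$, then some label of $\phi(x,z)$ is at least $1$.

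The space $\mathcal W_a$ is locally compact and locally contractible. So the class of Proposition 9 is represented by a singular cocycle $\tau$ on $(\mathcal W_a,\mathcal W_a\setminus J)$ for some compact set $J$. Rescaling the labels fixes $\mathcal W_0$, so we may assume that all labels occurring in $J$ are less than $1$. Then $Y$ and
$$V=\phi^{-1}(\mathcal W_a\setminus J)$$
form an open cover of $E\times C$.

Let $J_0\subset C$ be the compact image of $J$ under forgetting the labels. Choose a relative cycle $o$ representing the orientation class in $H_{2N}(C,C\setminus J_0)$. Note that $E\times(C\setminus J_0)\subset V$.

For a subspace $A\subset E$, let $Y_A$ and $V_A$ be the parts of $Y$ and $V$ over $A$. We have chain maps, natural in $A$:
$$C_*(A)\xrightarrow{\ \times o\ }C_{*+2N}(A\times C,V_A)\xleftarrow{\ \simeq\ }C_{*+2N}(Y_A,Y_A\cap V_A)\xrightarrow{\ \cap\,\phi^*\tau\ }C_*(Y_A).\tag{4}$$
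The middle map is a quasi-isomorphism by excision. Compose (4) with $\mathrm{add}$, take $A=E\cap F_j$, and use Lemma 11. This gives maps
$$\theta:H_*(F_j(k),F_{j'}(k))\to H_*(F_j(k+N),F_{j'}(k+N)),\qquad-1\le j'\le j\le a.$$
By naturality of (4), they commute with the long exact sequences of triples.

Suppose that no configuration in $A$ has a particle in $O$. Then $Y_A=A\times C$, and on it $\phi$ is the projection to $C=\mathcal W_0$. By Proposition 9, $o\cap\tau|_C$ is the class of a point $z\in C$. So for such subspaces, and for pairs of them, (4) induces $\alpha\mapsto\alpha\times[z]$ on homology.

This applies to the pair $\Pi_j(k;\frac12,1)$, which lies in $(E\cap F_j,E\cap F_{j-1})$. Adding $z$ maps it to $\Pi_j(k+N;\frac12,\frac12)$. Choose the points of $z$ at distinct distances from $0$. Then adding $z$ is the identity on the first factor, and on the second it is the composite of $N$ stabilization maps
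$$t^N:X_{k-j}^{\Lambda/j}(M\setminus D_1)\to X_{k-j+N}^{\Lambda/j}(M\setminus D_{1/2}).$$
With Lemma 10, this proves the following.

**Lemma 12.** *On $H_*(F_0)$ the map $\theta$ is induced by $t^N$. On $H_*(F_j,F_{j-1})$, for $1\le j\le a$, it is induced by $\mathrm{id}_{Q_j[n]}\otimes t^N$.* ∎

### 5.3. Proof of Theorem 2(b)

Put $d=\lceil\rho(k+1)\rceil$, so that $i<d$. Extend $\rho$ by zero to the negative integers. The manifolds $M\setminus D_r$ are connected and open. By Theorem 2(a), $\theta$ is an isomorphism on $H_q(F_0)$ for $q<d$.

Let $1\le j\le a$. The cone of $t^N$ starting in charge $k-j$ is $\rho(k+1-j)$-connective. This follows from Theorem 2(a) if $j\le k$, and is trivial otherwise. The complex $Q_j$ is $(\rho(j)-\frac12)$-connective, by Lemma 7 for $j\ge2$ and trivially for $j=1$. Moreover,
$$n+\rho(j)-\tfrac12+\rho(k+1-j)\ \ge\ \rho(k+1)+1.$$
So, by Lemma 12, $\theta$ is an isomorphism on $H_q(F_j,F_{j-1})$ for $q<d$ and is onto for $q=d$. By induction and the five lemma, the same holds on $H_q(F_a,F_0)$. Now apply the five lemma to
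$$H_{i+1}(F_a,F_0)\to H_i(F_0)\to H_i(F_a)\to H_i(F_a,F_0)\to H_{i-1}(F_0).$$
It shows that $\theta:H_i(F_a(k))\to H_i(F_a(k+N))$ is an isomorphism.

If $a=c$, then $F_a$ is the whole space and we are done. Otherwise $\rho(a+1)\ge i$. By Lemmas 7 and 10, $C_*(X_k^\Lambda(M),F_a(k))$ is $(n+\rho(a+1))$-connective, hence $(i+2)$-connective. Thus $H_i(F_a(k))\cong H_i(X_k^\Lambda(M))$, and likewise for $k+N$. ∎

## 6. Rational stability

The rational statement follows from periodicity by letting the modulus grow with $N$.

**Proof of Theorem 2(c).** Fix $i$. Since $\rho$ is unbounded, we can fix an integer $a$ as in Theorem 2(b). Write $X_k=X_k^\Lambda(M)$ and $b(k)=\dim H_i(X_k;\mathbb Q)$. All integral homology groups are finitely generated, by Lemma 8.

Choose $k_0$ minimizing $b(k)$ subject to $i<\rho(k+1)$. Let $\kappa\ge1$ annihilate the torsion in $H_i(X_{k_0};\mathbb Z)$ and $H_{i-1}(X_{k_0};\mathbb Z)$. Take any $N>\kappa\operatorname{lcm}(1,\dots,a)$, and put $m=g_a(N)$. By (1) we have $m>\kappa$. So the group $\kappa\cdot(\mathbb Z/m)$ has some order $q>1$.

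By the universal coefficient theorem,
$$|\kappa\cdot H_i(X_{k_0};\mathbb Z/m)|=q^{\,b(k_0)},\qquad|\kappa\cdot H_i(X_{k_0+N};\mathbb Z/m)|\ge q^{\,b(k_0+N)}.$$
These two groups are isomorphic by Theorem 2(b). Hence $b(k_0+N)\le b(k_0)$, and equality holds by the choice of $k_0$. ∎

## 7. Deductions and sharpness

**Proof of Theorem 1(a), (c), (d).** Take $\rho(k)=k/\max(c,2)$. For $j\le c$ we have $\rho(j)\le1$, so $\rho$-stability concerns only $H_0$. It holds because the $P_j$ are connected. The condition $i<\rho(k+1)$ is equivalent to $i\le k/\max(c,2)$. Apply Theorem 2 with all types allowed and $a=c$. ∎

**Proof of Theorem 1(b).** We modify an example suggested in [KM1, §1.3]. Let $P=\{1,\dots,c\}\times S^1$. Define the product of two or more elements of total charge $j\le c$ to be $(j,1)$. This is a partial commutative semigroup, hence a partial framed $E_n$-algebra.

Write $k+1=c(d-1)+r$ with $1\le r\le c$, so that $d=\lfloor k/c\rfloor+1$. Let $\Omega\subset X_{k+1}(M^+)$ consist of the configurations with exactly $d$ particles, of charges $c,\dots,c,r$, whose labels in $S^1$ all differ from $1$. Let $Z\subset\Omega$ be the subspace where all the labels are $-1$.

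A label different from $1$ is not a product, so these particles cannot split. Any two of them have total charge greater than $c$, so they cannot merge. Hence, in the quotient topology on $X_{k+1}(M^+)$, the set $\Omega$ is open and $Z$ is closed. Moreover $\Omega$ is a vector bundle over $Z$, with fibre $(S^1\setminus\{1\})^d\cong\mathbb R^d$. By excision, its mod $2$ Thom class defines a class $\omega\in H^d(X_{k+1}(M^+);\mathbb F_2)$ that vanishes on the complement of $Z$.

Stabilize using the label $(1,1)$. The image of $t$ then misses $Z$, so $t^*\omega=0$. On the other hand, fix the positions of $d$ particles of charges $c,\dots,c,r$ and let their labels vary. This gives a torus $(S^1)^d$ that meets $Z$ once, transversally. The class $\omega$ is non-zero on this torus, so its fundamental class is not in the image of $t_*$. ∎

**Proof of Corollary 3.** For $j\ge2$, choose numbers $f(j)\ge1$ tending to infinity such that $H_i(P_{j-1})\to H_i(P_j)$ is an isomorphism for $i<f(j)$. Put $f(1)=\frac12$ and
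$$\rho(k)=\inf\{f(j_1)+\dots+f(j_s):\ s\ge0,\ j_1+\dots+j_s\ge k\}.$$
This function is non-decreasing and subadditive, with $\rho(0)=0$ and $\rho\le f$. It is unbounded, because a bound on the sum bounds both $s$ and each $j_l$. So $\rho$ is a range function and $P$ is $\rho$-stable. Apply Theorem 2. ∎

**Proof of Corollary 4.** Let $k=j+|\nu|$. A point of $\operatorname{Sym}_k(M)$ lies in the closure of the stratum $1^j\nu$ exactly when the parts of $\nu$ can be distributed among its particles without exceeding their charges. Failure of this condition depends only on the type and is preserved by splitting. It also forces every charge to be at most $c=|\nu|-1$.

For the discrete algebra $P=\{1,\dots,c\}$, the space $X_k(M)$ is the bounded symmetric power [KM1, §2.3]. Hence $W_{1^j\nu}(M)=X_k^\Lambda(M)$ for an admissible $\Lambda$ independent of $j$. Each component of $P$ is a point, so $P$ is $\rho$-stable for $\rho(k)=k/2$. Apply Theorem 2 with $a=c$. ∎

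**Limits of the results.** Ordinary configuration spaces $C_k(M)$ occur for every $c$: truncate the algebra of configurations at charge $c$. Since $H_1(C_k(S^2);\mathbb Z)=\mathbb Z/(2k-2)$ for $k\ge2$ [FV], periodicity in Theorem 1(c) cannot be replaced by stability. The same example shows that the period $N=m$ is optimal when $m$ is odd and all its prime factors exceed $c$.

I do not claim that the period is optimal for other $m$. Particular algebras can do better, as unlabelled configuration spaces do at the prime $2$ and in odd dimensions [KM3]. The onset of rational stability found in §6 depends on the torsion in the homology of one space, and I do not claim a bound in terms of $i$ and $c$ alone.
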